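# The propositional truncation as a colimit: a proof by transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Doorn proved that the sequential colimit of the iterated one-step truncations of a type is its propositional truncation. The hard part is a coherence between paths in the colimit. We give a proof in which that coherence is a two-step calculation. Instead of building a contraction from concatenated paths, we build a section of an arbitrary type family by transport. The theorem is obtained in full, including the universe level and the judgmental computation rule.

## 1. Introduction

### Setting and statement

We work in intensional Martin-Löf type theory with the notation of [11]. Judgmental equality is written $\equiv$, transport along $p$ is written $p_*$, and $\mathsf{isProp}(X):\equiv\prod_{x,y:X}x=y$. As in [2], we assume function extensionality but not univalence. Section 5 removes the one use of function extensionality.

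Let $\mathcal U$ be a universe closed under the following two non-recursive higher inductive types.

The **one-step truncation** $\{X\}$ has constructors
$$f:X\to\{X\},\qquad e(x,y):f(x)=f(y)\quad(x,y:X).$$
To define a section of a family $Q$ over $\{X\}$, it suffices to give elements $t(x):Q(f(x))$ and equations $e(x,y)_*(t(x))=t(y)$. The section sends $f(x)$ to $t(x)$ judgmentally.

The **sequential colimit** $C$ of maps $f_n:A_n\to A_{n+1}$ has constructors
$$i_n:A_n\to C,\qquad g_n(x):i_{n+1}(f_n(x))=i_n(x)\quad(x:A_n).$$
To define a section of a family $P$ over $C$, it suffices to give functions $s_n:\prod_{x:A_n}P(i_n(x))$ and equations
$$g_n(x)_*\big(s_{n+1}(f_n(x))\big)=s_n(x).\tag{$*$}$$
The section sends $i_n(x)$ to $s_n(x)$ judgmentally.

**Theorem** (van Doorn [2, Theorem 4.3]). *Given $A:\mathcal U$, put $A_0:\equiv A$, $A_{n+1}:\equiv\{A_n\}$ and $f_n:\equiv f$. The colimit $C$ of this sequence satisfies the rules of the propositional truncation of $A$:*

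- **(a)** *$C:\mathcal U$ and $i_0:A\to C$.*
- **(b)** *For every family of propositions $P$ over $C$ and every $d:\prod_{a:A}P(i_0(a))$, there is $k:\prod_{z:C}P(z)$ with $k(i_0(a))\equiv d(a)$.*
- **(c)** *$C$ is a proposition.*

### Previous proofs

The difficulty lies in (c), and specifically in showing that a point of $A$ makes $C$ contractible.

- **Van Doorn** [2; 3, §3.1] defines a contraction as a concatenation of paths and reduces its coherence to a square. He fills the square using the naturality of $g$, the weak constancy of $i_n$, and a lemma that $\mathsf{ap}$ of a weakly constant map is weakly constant. (A map is *weakly constant* if any two of its values are equal.) This proof already includes a simplification due to Kraus.
- **Kraus** [4] proves more generally that the colimit of any sequence of weakly constant maps is a proposition. His contraction has the same form, and its coherence is obtained by filling a heptagon of paths.
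- **Rijke** [5; 6, §4.2.1] constructs the truncation from join powers. He uses the principle that a sequence of pointed types and null-homotopic maps has contractible colimit, which also applies to van Doorn's sequence. In [5] it is justified in one sentence: the maps factor through the unit type. The usual way to expand that sentence into a proof is to compare the colimit with that of a sequence of unit types or of constant maps.

There is also a general description of the identity types of sequential colimits, due to Sojakova, van Doorn and Rijke [10]. It is considerably harder than the theorem above.

### What is new

The contribution is the proof of the Lemma in Section 3, which replaces the whole difficult part of the earlier arguments. It consists of one recursion on $\mathbb N$ and one colimit induction. It uses no law of path concatenation, no naturality square, no formula for transport in identity types, and no comparison of colimits. To my knowledge this proof has not appeared before.

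The *statement* of the Lemma is Rijke's principle, with contractibility expressed as singleton induction (see [7]). Constructing sections over a colimit stage by stage is a familiar technique; see, for example, Brunerie [1, Proposition 3.1.3]. The routine Steps 1 and 3 below are essentially van Doorn's. We prove everything we use.

## 2. Four facts about identity types

These facts are standard [11, Chapters 2 and 3]. We include proofs so that the full cost of the argument is visible.

**(F1)** *For a section $s$ of a family and $p:x=y$, there is $\mathsf{apd}_s(p):p_*(s(x))=s(y)$.*

**(F2)** *Transport has a right inverse: there is $\sigma(p,v):p_*((p^{-1})_*(v))=v$.*

Both are proved by path induction, with $\mathsf{refl}$ as the base case.

**(F3)** *If $X$ is a proposition, any two paths $p,q:x=_Xy$ are equal.*

Let $w:\mathsf{isProp}(X)$. By path induction and the inverse law, every $p:x=y$ equals $w(x,x)^{-1}\cdot w(x,y)$.

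**(F4)** *$\mathsf{isProp}(X)$ is a proposition.*

If $w,w':\mathsf{isProp}(X)$, then $w(x,y)=w'(x,y)$ for all $x,y$ by (F3). Apply function extensionality.

The Lemma uses only (F1) and (F2).

## 3. The proof

**Lemma.** *Let $C$ be the colimit of any sequence $f_n:A_n\to A_{n+1}$. Suppose given points $a_n:A_n$ and paths $h_n(x):a_{n+1}=f_n(x)$ for all $n$ and $x:A_n$. Then every family $P$ over $C$ with an element $u_0:P(i_0(a_0))$ has a section.*

*Proof.* For $x:A_n$, transport along $h_n(x)$ in the family $P\circ i_{n+1}$, and then along $g_n(x)$ in $P$. This gives a map
$$T_n(x):\equiv g_n(x)_*\circ h_n(x)_*\;:\;P(i_{n+1}(a_{n+1}))\to P(i_n(x)).$$
By (F2), $T_n(a_n)$ has a right inverse $R_n$. Define $u_n:P(i_n(a_n))$ recursively, and then $s_n$, by
$$u_{n+1}:\equiv R_n(u_n),\qquad s_n(x):\equiv T_n(x)(u_{n+1}).$$
Then $s_n(a_n)=u_n$ for every $n$. Use (F1) for $s_{n+1}$ and $h_n(x)$, and then this equation at $n+1$:
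$$g_n(x)_*\big(s_{n+1}(f_n(x))\big)\;=\;T_n(x)\big(s_{n+1}(a_{n+1})\big)\;=\;T_n(x)(u_{n+1})\;\equiv\;s_n(x).$$
This is $(*)$, so colimit induction gives the section. ∎

*Proof of the Theorem.* Part (a) holds by construction.

**Step 1: part (b).** Define $k_n:\prod_{x:A_n}P(i_n(x))$ by recursion on $n$, using induction on $\{A_n\}$ in the successor case:
$$k_0:\equiv d,\qquad k_{n+1}(f(x)):\equiv(g_n(x)^{-1})_*(k_n(x)).$$
Then define $k(i_n(x)):\equiv k_n(x)$ by colimit induction. The equations required by both inductions lie in fibres of $P$, so they hold because these fibres are propositions. We have $k(i_0(a))\equiv k_0(a)\equiv d(a)$.

**Step 2: $A\to\mathsf{isProp}(C)$.** Given $a:A$, put
$$a_0:\equiv a,\qquad a_{n+1}:\equiv f_n(a_n),\qquad h_n(x):\equiv e(a_n,x).$$
Apply the Lemma with $P(z):\equiv(i_0(a)=z)$ and $u_0:\equiv\mathsf{refl}$. Every element of $C$ is then equal to $i_0(a)$, so any two are equal.

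**Step 3: part (c).** By (F4), Step 1 applies to the constant family $\mathsf{isProp}(C)$. It extends the map of Step 2 to $w:C\to\mathsf{isProp}(C)$. For $x,y:C$ we obtain $w(x)(x,y):x=y$. ∎

**Remark.** The induction principle of the truncation is sometimes phrased using its path constructor $\varepsilon:\mathsf{isProp}(C)$. One then assumes $q(x,y,u,v):\varepsilon(x,y)_*(u)=v$ for all $u:P(x)$ and $v:P(y)$. This form also follows. Taking $y\equiv x$ shows that each $P(x)$ is a proposition, so (b) applies. The path computation rule $\mathsf{apd}_k(\varepsilon(x,y))=q(x,y,k(x),k(y))$ holds by (F3).

## 4. Why this is simpler

An informal proof in homotopy type theory can look short because it leaves path algebra to the reader. To show that this has not happened here, we write out the terms for the Lemma:
$$
\begin{aligned}
u_{n+1}&:\equiv (h_n(a_n)^{-1})_*\big((g_n(a_n)^{-1})_*(u_n)\big),\\
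s_n(x)&:\equiv g_n(x)_*\big(h_n(x)_*(u_{n+1})\big),\\
\beta_n&:\equiv \mathsf{ap}_{g_n(a_n)_*}\Big(\sigma\big(h_n(a_n),\,(g_n(a_n)^{-1})_*(u_n)\big)\Big)\cdot\sigma\big(g_n(a_n),u_n\big),\\
\gamma_n(x)&:\equiv \mathsf{ap}_{g_n(x)_*}\Big(\mathsf{apd}_{s_{n+1}}(h_n(x))^{-1}\cdot\mathsf{ap}_{h_n(x)_*}(\beta_{n+1})\Big).
\end{aligned}
$$
Here $\beta_n:s_n(a_n)=u_n$, and $\gamma_n(x)$ has exactly the type $(*)$. The section is the colimit eliminator applied to $s$ and $\gamma$. These terms have not been run through a proof assistant, but checking their types requires only unfolding definitions.

The table shows what each approach needs in order to contract $C$, once the points $a_n$ are given.

| Approach | Work required |
|---|---|
| Van Doorn | Define an explicit contraction. Rewrite $(*)$ as an equation between concatenations and reduce it to a square. Prove naturality of $g$, weak constancy of $i_n$, and the lemma on $\mathsf{ap}$. |
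| Kraus | Define an explicit contraction. Rewrite $(*)$ as an equation between concatenations. Fill a heptagon. |
| Comparison with a simpler sequence | Construct maps between two colimits. Prove that a composite is the identity, which has its own coherence condition. Contract the second colimit. |
| This paper | The four definitions above. |

Two choices account for the saving.

First, the family $P$ stays arbitrary until the colimit induction is finished. There is therefore no transport to convert into a concatenation, and nothing to reassociate. The only law of concatenation in the entire proof of the Theorem is the inverse law in (F3), a fact that van Doorn's proof also relies on.

Second, $u_{n+1}$ is chosen to solve the equation $s_n(a_n)=u_n$. The contractions of van Doorn and Kraus connect the base points using only the paths $g_n(a_n)$. This leaves over the loop $e(a_n,a_n)$, which under univalence is nontrivial in $A_{n+1}$ [2, Proposition 3.2]. Their coherence proofs must in effect show that it becomes trivial in $C$. We invert all of $T_n(a_n)$, including transport around this loop, so we never need to prove anything about the loop.

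## 5. Two by-products

Neither result in this section is needed for the Theorem.

**Proposition 1.** *The Theorem holds without assuming function extensionality. Moreover, part (c) requires only the induction principles of the two higher inductive types, and none of their computation rules.*

*Proof.* The Lemma and Steps 1 and 2 do not use function extensionality. The Lemma and Step 2 use no computation rule of a higher inductive type. It remains to replace Step 3.

We prove $A_n\to\mathsf{isProp}(C)$ by induction on $n$. The case $n=0$ is Step 2. For the successor case it suffices to fix $x,y:C$ and construct a map $\{A_n\}\to(x=y)$, which we do by induction on $\{A_n\}$. In the cases for both constructors we are given an element of $A_n$, so $C$ is a proposition by the induction hypothesis. This supplies the path $x=y$ required for $f$. By (F3), it also supplies the equation between such paths required for $e$.

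Now fix $x,y:C$ and construct a map $C\to(x=y)$ by colimit induction. In the cases for both constructors we are given an element of some $A_n$, so the same reasoning applies. Evaluating this map at $x$ gives $x=y$. ∎

With judgmental computation on points and the $\eta$-rule for functions, function extensionality can itself be derived by Shulman's interval argument [9], applied to $\{\mathbf 2\}$. Proposition 1 shows that (c) does not depend on that route either.

The short proof also loses no generality compared with Kraus's.

**Proposition 2** (Kraus [4]). *The colimit $C$ of any sequence of weakly constant maps is a proposition.*

*Proof.* Call a cocone $(C,i,g)$ *inductive* if it satisfies colimit induction for families in $\mathcal U$, with no computation rule required. The proof of the Lemma works for any inductive cocone and any such family.

An inductive cocone remains inductive when $A_0$ is dropped. Indeed, given compatible $s_1,s_2,\dots$, put $s_0(x):\equiv g_0(x)_*(s_1(f_0(x)))$. The missing instance of $(*)$ is then $\mathsf{refl}$.

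We show $A_m\to\mathsf{isProp}(C)$ by induction on $m$, simultaneously for all weakly constant sequences with an inductive cocone. For $m=0$ this is Step 2, with the witnesses of weak constancy in place of $e$. For the successor case, drop $A_0$ and apply the induction hypothesis. The last paragraph of the proof of Proposition 1 now gives $\mathsf{isProp}(C)$. ∎

For spaces, the contractibility of a sequential colimit of null-homotopic maps is classical and is proved by compactness of spheres [8]. That argument concludes contractibility from the vanishing of homotopy groups, a step that is not available in type theory.

## References

1. G. Brunerie, *On the homotopy groups of spheres in homotopy type theory*, PhD thesis, 2016. arXiv:1606.05916.
2. F. van Doorn, *Constructing the propositional truncation using non-recursive HITs*, CPP 2016, 122–129. arXiv:1512.02274.
3. F. van Doorn, *On the formalization of higher inductive types and synthetic homotopy theory*, PhD thesis, 2018. arXiv:1808.10690.
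4. N. Kraus, *Constructions with non-recursive higher inductive types*, LICS 2016, with accompanying Agda development (modules `wconstSequence` and `heptagon`).
5. E. Rijke, *The join construction*, 2017. arXiv:1701.07538.
6. E. Rijke, *Classifying types*, PhD thesis. arXiv:1906.09435.
7. E. Rijke, *Introduction to Homotopy Type Theory*. arXiv:2212.11082.
8. J. Lurie, *Kerodon*, Tag 05NZ.
9. M. Shulman, *An interval type implies function extensionality*, Homotopy Type Theory blog, 2011.
10. K. Sojakova, F. van Doorn and E. Rijke, *Sequential colimits in homotopy type theory*, LICS 2020.
11. The Univalent Foundations Program, *Homotopy Type Theory: Univalent Foundations of Mathematics*, Institute for Advanced Study, 2013.
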